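# The Blaschke–Santaló inequality from two triangular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Blaschke–Santaló inequality and its equality case. We apply two triangular changes of variables to the same Gaussian vector, one for the body and one for its polar, taking the coordinates in opposite orders. The theorem then follows from $\log u\le u-1$, and the equality case from the fact that this is strict for $u\ne1$. Central symmetry is not needed.

## 1. Introduction

Let $B$ be the Euclidean unit ball of $\mathbb R^n$. For a convex body $K$ with $0$ in its interior, let
$$K^\circ=\{y:\ x\cdot y\le 1\text{ for all }x\in K\}.$$

**Theorem.** *Let $K\subset\mathbb R^n$ be a convex body with centroid at the origin, for instance an origin-symmetric one. Then*
$$\operatorname{vol}(K)\operatorname{vol}(K^\circ)\le\operatorname{vol}(B)^2,$$
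*with equality if and only if $K$ is an ellipsoid.*

The inequality is due to Blaschke [4] for $n\le3$ and to Santaló [21] in general. The equality case is due to Saint Raymond [20] for symmetric bodies and to Petty [17] in general. The case $K=-K$ is the main theorem of Bianchi and Kelly [3].

### The simplest previous proofs

- **Symmetrization.** The standard proof is that of Meyer and Pajor [14]; see also [9, §2.1]. For symmetric bodies it gives the inequality quickly from two theorems: the Brunn–Minkowski inequality and the convergence of suitable iterated Steiner symmetrals to a ball. Equality needs a separate argument. This was shortened by Fradelizi and Meyer [8], using the equality case of the Prékopa–Leindler inequality, and by Meyer and Reisner [15], using a rigidity theorem for shadow systems.
- **Fourier analysis.** The proof in [3] treats symmetric bodies. It uses Plancherel's theorem, the Paley–Wiener theorem in several variables, and a characterization of ellipsoids. The last step is shortened in [9, §2.2].
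- **Functional inequalities.** The functional form of the inequality is due to Ball [2] and to Artstein-Avidan, Klartag and Milman [1]. Lehec [12] proved it by induction on the dimension, through a stronger statement about half-spaces, starting from the Prékopa–Leindler inequality. For even functions there are heat-flow proofs [16, 5].
- **Stochastic calculus.** Courtade, Fathi and Mikulincer [6] proved Fathi's dual form [7] of the functional inequality by coupling a Brownian motion with its time reversal. Lehec [13] simplified this to a very short proof of the inequality, without the equality case. It relies on Borell's stochastic control formula and on properties of the optimal drift.

### What is new

The theorem is classical, and the contribution is the proof. Its key step, which to our knowledge is new, is to pair a lower triangular map with an upper triangular one. The $i$-th components of two such maps have exactly one variable in common. Their covariance is therefore given by a one-dimensional formula, identity (6) below, and that formula involves only the factors of the two Jacobian determinants.

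The proof needs none of the theorems listed above. It uses no symmetrization, approximation, complex analysis or stochastic calculus, and equality is read off from the same computation as the inequality. The only inequalities that enter the estimate are the definition of the polar body, $ab\le (a^2+b^2)/2$, and $\log u\le u-1$.

The two tools are old and elementary, and we prove both: the triangular map of Knothe [11] and Rosenblatt [19], and Hoeffding's covariance formula [10]. Reversing the order of the coordinates is a finite-dimensional counterpart of the time reversal in [6], to which we owe that idea. Averaging the logarithm of the Jacobian of a map of a Gaussian vector is a device used by Talagrand [22] and Rioul [18], among others.

## 2. Two facts from calculus

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function on $\mathbb R$.

**Lemma 1 (Knothe, Rosenblatt).** *Let $p$ be a continuous probability density on $\mathbb R^n$ with $0<p(z)\le Ce^{-c|z|}$ for some $c,C>0$. There is a continuous bijection $T:\mathbb R^n\to\mathbb R^n$ with the following properties.*

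1. *If $G$ is a standard Gaussian vector, then $T(G)$ has density $p$.*
2. *The component $T_i$ depends only on $x_1,\dots,x_i$. The derivative $\partial_iT_i$ exists and is positive and continuous, and*
$$p(T(x))\prod_{i=1}^n\partial_iT_i(x)=\prod_{i=1}^n\varphi(x_i).\tag{1}$$

*Proof.* Let $p_i$ be the marginal density of the first $i$ coordinates, with $p_0=1$ and $p_n=p$. Consider the conditional distribution functions
$$F_i(z_1,\dots,z_i)=\int_{-\infty}^{z_i}\frac{p_i(z_1,\dots,z_{i-1},r)}{p_{i-1}(z_1,\dots,z_{i-1})}\,dr .$$
By dominated convergence, $p_i$ and $F_i$ are continuous. In its last variable, $F_i$ is a bijection $\mathbb R\to(0,1)$ with derivative $p_i/p_{i-1}>0$. Hence the equations
$$F_i(T_1,\dots,T_i)=\Phi(x_i),\qquad i=1,\dots,n,$$
solved one after another, define a continuous bijection $T$ with $T_i$ depending only on $x_1,\dots,x_i$. The one-variable inverse function rule gives $\partial_iT_i=\varphi(x_i)\,(p_{i-1}/p_i)(T(x))$, and the product telescopes to (1).

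Finally, $\Phi(G_i)$ is uniform on $(0,1)$ and independent of $T_1(G),\dots,T_{i-1}(G)$. Given these variables, $T_i(G)$ therefore has conditional distribution function $F_i$. So $T(G)$ has density $p$. ∎

**Lemma 2 (Hoeffding).** *There is an everywhere positive probability density $k$ on $\mathbb R^2$, with both marginals equal to $\varphi$, such that*
$$\int ab\,\varphi-\int a\,\varphi\int b\,\varphi=\iint a'(s)\,b'(t)\,k(s,t)\,ds\,dt\tag{2}$$
*for all increasing $C^1$ functions $a,b\in L^2(\varphi)$.*

*Proof.* Let $\xi,\eta$ be independent standard Gaussian variables, and put
$$k(s,t)=\mathbb P(\xi<s<\eta\ \text{ and }\ \xi<t<\eta)>0 .$$
The left side of (2) equals
$$\mathbb E\big[(a(\eta)-a(\xi))(b(\eta)-b(\xi))\,\mathbf 1_{\xi<\eta}\big].$$
Writing the two differences as $\int_\xi^\eta a'$ and $\int_\xi^\eta b'$ and using Tonelli's theorem gives (2). Moreover $k$ is symmetric. Since $\mathbb E[\eta\mathbf 1_{\eta>s}]=-\mathbb E[\xi\mathbf 1_{\xi<s}]=\varphi(s)$, we have
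$$\int k(s,t)\,dt=\mathbb E\big[(\eta-\xi)\mathbf 1_{\xi<s<\eta}\big]=\varphi(s)\Phi(s)+\varphi(s)(1-\Phi(s))=\varphi(s).\qquad∎$$

## 3. Proof of the theorem

### Step 1. Two maps in opposite orders

Let $\|x\|_K=\min\{r\ge0:x\in rK\}$, and put
$$V(x)=\tfrac12\|x\|_K^2,\qquad W(y)=\tfrac12\|y\|_{K^\circ}^2 .$$
These functions are continuous and lie between two positive multiples of $|\cdot|^2$. By the definition of $K^\circ$,
$$x\cdot y\le\|x\|_K\|y\|_{K^\circ}\le V(x)+W(y).\tag{3}$$

Since $e^{-V(x)}=\int_0^\infty\mathbf 1_{rK}(x)\,re^{-r^2/2}\,dr$, there are constants $c_n,c_n'$, depending only on $n$, such that
$$\int e^{-V}=c_n\operatorname{vol}(K),\qquad\int x\,e^{-V(x)}dx=c_n'\int_Kx\,dx=0 .$$
Likewise $\int e^{-W}=c_n\operatorname{vol}(K^\circ)$. Taking $K=B$ shows that $c_n=(2\pi)^{n/2}/\operatorname{vol}(B)$.

Let $T$ be the map of Lemma 1 for the density proportional to $e^{-V}$. Let $S$ be the map of Lemma 1 for the density proportional to $e^{-W}$, but with the coordinates taken in the order $n,n-1,\dots,1$. Thus
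$$T_i=T_i(x_1,\dots,x_i),\qquad S_i=S_i(x_i,\dots,x_n).$$
Taking logarithms in (1) gives
$$\sum_i\log\partial_iT_i(x)=\log\frac{\operatorname{vol}(K)}{\operatorname{vol}(B)}+V(T(x))-\frac{|x|^2}2,\tag{4}$$
$$\sum_i\log\partial_iS_i(y)=\log\frac{\operatorname{vol}(K^\circ)}{\operatorname{vol}(B)}+W(S(y))-\frac{|y|^2}2.\tag{5}$$

### Step 2. The key identity

Let $(G_1,H_1),\dots,(G_n,H_n)$ be independent pairs, each with the density $k$ of Lemma 2. Then $G$ and $H$ are both standard Gaussian vectors. The vectors $T(G)$ and $S(G)$ are square integrable, and $\mathbb E\,T(G)=0$. Put
$$u_i=\partial_iT_i(G)\,\partial_iS_i(H)>0 .$$
We claim that
$$\mathbb E\big[T_i(G)\,S_i(G)\big]=\mathbb E\,u_i .\tag{6}$$

Fix the variables $x_j$ with $j\ne i$, and apply (2) to
$$a(s)=T_i(x_1,\dots,x_{i-1},s),\qquad b(t)=S_i(t,x_{i+1},\dots,x_n).$$
These functions are increasing and $C^1$, and they lie in $L^2(\varphi)$ for almost every choice of the $x_j$. Now integrate the three terms of (2) against $\prod_{j\ne i}\varphi(x_j)\,dx_j$.

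- The first term gives $\mathbb E[T_i(G)S_i(G)]$.
- In the second term, $\int a\varphi$ depends only on the $x_j$ with $j<i$, and $\int b\varphi$ only on those with $j>i$. So the integral factors as $\mathbb E\,T_i(G)\cdot\mathbb E\,S_i(G)=0$.
- The right side gives $\mathbb E\,u_i$, because $(G_1,\dots,G_i,H_i,\dots,H_n)$ has density $\varphi(x_1)\cdots\varphi(x_{i-1})\,k(s,t)\,\varphi(x_{i+1})\cdots\varphi(x_n)$.

This proves (6), and in particular $\mathbb E\,u_i<\infty$.

### Step 3. The inequality

Let
$$\delta=\log\frac{\operatorname{vol}(B)^2}{\operatorname{vol}(K)\operatorname{vol}(K^\circ)}.$$
Add (4) at $x=G$ to (5) at $y=H$ and take expectations. Every term on the right sides is integrable. Since $H$ has the same law as $G$, and $\mathbb E|G|^2=n$, we obtain
$$
\begin{aligned}
\delta+\mathbb E\sum_i\log u_i
&=\mathbb E\big[V(T(G))+W(S(G))\big]-n\\
&\ge\mathbb E\big[T(G)\cdot S(G)\big]-n&&\text{by (3)}\\
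&=\mathbb E\sum_i(u_i-1)&&\text{by (6).}
\end{aligned}
$$
Therefore
$$\boxed{\ \delta\ \ge\ \mathbb E\sum_{i=1}^n\big(u_i-1-\log u_i\big)\ \ge\ 0.\ }\tag{7}$$
This is the Blaschke–Santaló inequality.

### Step 4. Equality

Suppose that $\delta=0$. By (7), each $u_i$ equals $1$ almost surely. The pair $(G,H)$ has an everywhere positive density on $\mathbb R^{2n}$, so by continuity $\partial_iT_i(x)\,\partial_iS_i(y)=1$ for all $x$ and $y$. Hence each $\partial_iT_i$ is a constant $\lambda_i>0$, and (4) becomes
$$V(T(x))=\tfrac12|x|^2+\text{const}.$$
Only $T_n$ depends on $x_n$, so $T(x+te_n)=T(x)+\lambda_nte_n$. Since $T$ is onto, $V$ is a quadratic polynomial on every line parallel to $e_n$.

The hypothesis $\delta=0$ does not depend on how the coordinates are numbered, so the same holds for every $e_i$. A function that is a quadratic polynomial in each variable separately is a polynomial, by Lagrange interpolation at $-1,0,1$ in one variable after another. Since $V(rx)=r^2V(x)$ for $r>0$, and $V>0$ away from $0$, this polynomial is a positive definite quadratic form. Thus $K=\{V\le\frac12\}$ is an ellipsoid.

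Conversely, an ellipsoid with centroid $0$ has the form $K=AB$ with $A$ an invertible matrix. Then $K^\circ=(A^{\mathsf T})^{-1}B$, and equality holds. ∎

## 4. Two remarks

**Arbitrary convex bodies.** Let $P(K)=\min_z\operatorname{vol}(K)\operatorname{vol}((K-z)^\circ)$, where $z$ ranges over the interior of $K$. Taking $z$ to be the centroid, the theorem gives $P(K)\le\operatorname{vol}(B)^2$, with equality only if $K$ is an ellipsoid. Conversely, let $\sigma$ be the uniform probability measure on the sphere. For $|z|<1$, Jensen's inequality gives
$$\operatorname{vol}((B-z)^\circ)=\operatorname{vol}(B)\int(1-z\cdot\theta)^{-n}\,d\sigma(\theta)\ge\operatorname{vol}(B).$$
So $P(B)=\operatorname{vol}(B)^2$, and by affine invariance every ellipsoid attains equality. This is the general form of the theorem, which is stated in the introduction of [3] and proved there for symmetric bodies.

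**The functional form.** Let $V,W:\mathbb R^n\to\mathbb R$ be any continuous functions with $V(x)+W(y)\ge x\cdot y$ and $\int xe^{-V(x)}dx=0$. Then $V(x)\ge|x|-\max_{|y|=1}W(y)$, and similarly for $W$. Hence Lemma 1 applies and all the expectations above are finite. The same argument gives (7) with
$$\delta=\log\frac{(2\pi)^n}{\int e^{-V}\int e^{-W}}.$$
This is the functional Santaló inequality of [2, 1, 12] for such functions.
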